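\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp logarithmic sup-norm bounds for locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
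\maketitle

\begin{abstract}
Let $Y$ be a locally symmetric space of noncompact type, with dimension $n$
and rank $r$. Lutsko recently proved
$\norm\phi_\infty\ll T^{(n-r)/2}(\log T)^{-r/2}$ for joint eigenfunctions
whose parameter is tempered, uniformly regular and of size $T$, when the
injectivity radius is bounded below. We prove this bound for every joint
eigenfunction on every quotient, wherever the injectivity radius exceeds a small
negative power of $T$. Our estimate saves more near the walls and off the
tempered spectrum. On finite-volume real hyperbolic manifolds it holds up to
cusp height $T^\beta$, with $2/3\le\beta\le5/6$ according to the dimension.
Finally, we construct closed hyperbolic surfaces, with injectivity radius
bounded below, on which exact eigenfunctions attain the bound.
\end{abstract}

\section{Introduction}

Let $X=G/K$ be a symmetric space of noncompact type, where $G$ is connected and
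semisimple with finite center. Let $\Gamma<G$ be nontrivial, discrete and
torsion-free, and put
\[
 Y=\Gamma\backslash X,\qquad n=\dim X,\qquad r=\operatorname{rank}X,\qquad q=n-r.
\]
A joint eigenfunction $\phi\in L^2(Y)$ of the invariant differential operators
has a parameter $\lambda=\nu+\ii\eta\in\fa^*_\C$, and it is tempered when
$\eta=0$. We always normalize $\norm\phi_2=1$, and we put $T=2+\norm\nu$.

Sarnak \cite{Sarnak} proved $\abs\phi\ll T^{q/2}$ on compact sets. Lutsko
\cite{Lutsko} improved this for tempered parameters whose directions stay in a
compact subset of an open chamber. He obtained $o(T^{q/2})$ on compact sets, the
same bound up to height $T^\beta$, $\beta<1/2$, in the cusps of a finite-volume
real hyperbolic manifold, and $O(T^{q/2}(\log T)^{-r/2})$ when the injectivity
radius of $Y$ is bounded below. We strengthen all three statements and then show
that the logarithm is optimal.

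Write $X=X_1\times\dots\times X_s$ with irreducible factors of ranks $r_j$, and
decompose $\nu$ and $\eta$ accordingly. Put $T_j=2+\norm{\nu_j}$ and
$T_*=\min_jT_j$. Let $\Sigma_j^+$ be the set of indivisible positive roots of
$X_j$, and let $d_\alpha=m_\alpha+m_{2\alpha}$, where $m_\alpha$ denotes root
multiplicity. Define
\begin{equation}\label{eq:P}
 P_j(\nu_j,L)=L^{-r_j}\prod_{\alpha\in\Sigma_j^+}
 \bigl(L^{-1}+\abs{\ip{\nu_j}\alpha}\bigr)^2
 \bigl(1+\abs{\ip{\nu_j}\alpha}\bigr)^{d_\alpha-2}.
\end{equation}
For $L\gg1$ this has the order of the Plancherel measure of the ball of radius
$1/L$ about $\nu_j$. The local bound coming from a spectral window of unit size
is $\abs\phi^2\ll\prod_jP_j(\nu_j,1)$.

\begin{theorem}[The whole spectrum]\label{thm:main}
There is $\delta=\delta(X)>0$ with the following property. Let $\phi$ be any
normalized joint eigenfunction on $Y$. Let $x\in Y$, $\iota=\inj_Y(x)$ and
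$L_j=\max(\log T_j,\iota)$. Then
\begin{equation}\label{eq:main}
 \abs{\phi(x)}^2\ll_X\bigl(1+\iota^{-n-1}T_*^{-\delta}\bigr)
 \prod_{j=1}^s\ee^{-\delta L_j\norm{\eta_j}}P_j(\nu_j,L_j).
\end{equation}
In particular,
\begin{equation}\label{eq:crude}
 \abs{\phi(x)}^2\ll_X\bigl(1+\iota^{-n-1}T^{-\delta}\bigr)
 \frac{T^q}{(\log T)^r}.
\end{equation}
\end{theorem}

Thus $\abs\phi\ll T^{q/2}(\log T)^{-r/2}$ on the whole set
$\{\inj_Y\ge T^{-\delta/(n+1)}\}$, with no hypothesis on $\lambda$ or $Y$. For
the parameters excluded in \cite{Lutsko}, the bound \eqref{eq:main} can be much
smaller. For example, on a compact quotient of
$\mathrm{SL}_3(\R)/\mathrm{SO}(3)$ with $\nu$ on a wall, the local bound is
$\norm\phi_\infty\ll T$, while \eqref{eq:main} gives
\[
 \norm\phi_\infty\ll T^{1-\delta\norm\eta/2}(\log T)^{-2}.
\]

For the next result, give each cusp its standard height coordinate $y\ge1$, and
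set $y=1$ on the compact core. Put $\sigma=q(q-1)/(q+1)$ if $q\le4$, and
$\sigma=q-2$ if $q\ge5$.

\begin{theorem}[Higher in the cusp]\label{thm:cusp}
Let $Y$ be a finite-volume real hyperbolic manifold of dimension $q+1$. Let
$\phi$ be a normalized eigenfunction with Laplace eigenvalue $q^2/4+T^2$, where
$T$ is large. At every point $x$ of height $y$,
\begin{equation}\label{eq:cusp}
 \abs{\phi(x)}^2\ll_Y\frac{T^q+T^{\sigma+1/3}\min(y,T)^{q-\sigma}}{\log T}.
\end{equation}
Hence $\abs\phi\ll_YT^{q/2}(\log T)^{-1/2}$ for $y\le T^{\beta}$, where
\[
 \beta=\tfrac23,\ \tfrac34,\ \tfrac79,\ \tfrac{19}{24}\quad(q=1,2,3,4),
 \qquad \beta=\tfrac56\quad(q\ge5).
\]
Globally, $\norm\phi_\infty\ll_YT^{q/2+1/6}(\log T)^{-1/2}$.
\end{theorem}

Our last theorem is a matching lower bound for exact eigenfunctions.

\begin{theorem}[The logarithm is attained]\label{thm:sharp}
Let $T$ be large and let $g_0\ge T^5$ be an integer. There are a closed
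hyperbolic surface $S$ of genus $g\in[g_0,2g_0]$ with $\inj_S\ge2/5$, a point
$o\in S$ with $\inj_S(o)\asymp\log g$, and a normalized eigenfunction $\phi$
with eigenvalue $1/4+t^2$, $T\le t\le T+1$, such that
\[
 \abs{\phi(o)}^2\gg\frac{T}{\log g}.
\]
The implied constants are absolute.
\end{theorem}

Take $g_0=\lceil T^5\rceil$. Then $\phi\otimes\dots\otimes\phi$ on $S^r$ has a
regular tempered parameter and sup norm $\gg T^{q/2}(\log T)^{-r/2}$. So in
every rank there is a space $X$, namely $(\mathbb H^2)^r$, for which no smaller
bound holds with a constant depending only on $X$ and the injectivity radius.
Larger values of $g_0$ show that the gain from $\iota$ in \eqref{eq:main} is
sharp as well.

The surface in Theorem \ref{thm:sharp} varies with $T$. For uniformly regular
tempered parameters on one fixed compact quotient, \eqref{eq:main} has the same
order as the bound in \cite{Lutsko}. We do not decide whether that case can be
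improved.

\subsection{Earlier bounds}

The saving of $(\log T)^{1/2}$ in nonpositive curvature goes back to B\'erard
\cite{Berard}. It is known to be sharp for spectral windows of width $1/\log T$;
see Zhang \cite{Zhang} and the references there. That says nothing about
individual eigenfunctions, and I know of no earlier example in negative
curvature in which they attain it at high frequency. The closest precedents for
Theorem \ref{thm:sharp} are in model systems: the cat map eigenfunctions of
Kim--Koirala \cite{KK} and the localized graph eigenvectors of
Alon--Ganguly--Srivastava \cite{AGS}. Gains from a large injectivity radius on
surfaces appear in \cite{GLST}.

In higher rank, spectral bounds in terms of the Plancherel density originate
with Duistermaat--Kolk--Varadarajan \cite{DKV}. Marshall \cite{Marshall} and
Harris--Hou--Huang \cite{HHH} proved sharp $L^p$ bounds for unit windows at
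regular parameters. The exponential gain at nontempered parameters is the
mechanism behind the density theorems of Sarnak--Xue \cite{SX}. Lutsko
\cite{LutskoD} recently made it uniform near the walls in the level aspect, with
a polynomial loss in $\lambda$ that we could not afford here. Power savings are
known for Hecke eigenfunctions, from Iwaniec--Sarnak \cite{IS} to
Blomer--Harcos--Maga--Mili\'cevi\'c \cite{BHMM}. We use no Hecke operators.

Combining a pretrace bound low in the cusp with the Fourier expansion high in
the cusp is a standard strategy \cite{IS,MNP}. Some restriction on the point is
necessary in general, since Brumley--Templier \cite{BT} showed that the local
bound can fail globally.

\subsection{Outline of the proofs}

For Theorem \ref{thm:main} we follow the scheme of \cite{Lutsko}: insert a
positive kernel of spectral width $1/\log T$ in the pretrace inequality, and use
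the decay of spherical functions to discard the nonidentity terms. Regularity
enters that argument through the test function, the spherical estimate, and the
fact that all irreducible factors have comparable frequency. We remove it from
each place.

The usual test function is a sum of bumps over the Weyl group, and its terms can
cancel at a singular or complex parameter. We use
$1-\prod_w(1-u(w\mu))$ instead, which equals one at $\lambda$ whenever $u$ does.
We replace the normal forms behind the spherical estimate by a sublevel bound
for polynomials on $K$. Each factor of $X$ gets its own propagation radius.

Section \ref{s:prelim} collects the background and the Bessel estimate needed
for Theorem \ref{thm:cusp}. Section \ref{s:decay} proves the spherical estimate,
Section \ref{s:kernel} builds the kernel, and Section \ref{s:proofs} proves the
upper bounds.

Section \ref{s:sharp} proves Theorem \ref{thm:sharp}. The surface contains a
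large disc about $o$, and outside the disc it is tiled by copies of a triangle
close to the modular one. A radial wave leaving $o$ is reflected like an
Eisenstein series, with a delay of only $O(\log T)$ because
$\zeta'/\zeta(1+\ii t)\ll\log t$. We adjust the genus so that this wave becomes
an exact eigenfunction.

\section{Notation and preliminaries}\label{s:prelim}

Implied constants may depend on $X$. The letter $C$ denotes a positive constant
that can change from line to line.

\subsection{Groups and spherical functions}

We may replace $G$ by its image in the isometry group of $X$. Then
$G=\prod_jG_j$ with each $G_j$ simple and centerless, and $\Gamma$ embeds as a
discrete subgroup. Write $g\in K\exp(\mathcal A(g))N$ for the Iwasawa
decomposition, $W$ for the Weyl group, $\rho$ for the half-sum of the positive
roots with multiplicity, and $\abs g=d(K,gK)$. Thus $\abs{\exp H}=\norm H$ for
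$H\in\fa$. The spherical function is
\[
 \varphi_\lambda(g)=\int_K\ee^{(\ii\lambda-\rho)(\mathcal A(gk))}\dd k.
\]
It is $W$-invariant in $\lambda$, and $\abs{\varphi_\mu}\le1$ for real $\mu$. A
joint eigenfunction with parameter $\lambda$ satisfies
\begin{equation}\label{eq:mean}
 \int_K\phi(gkh)\dd k=\phi(g)\varphi_\lambda(h).
\end{equation}
For these facts and those in the next subsection, see
\cite[Chapter IV]{Helgason}.

\subsection{The spherical transform}

For $f\in C_c^\infty(K\backslash G/K)$ put
$\widehat f(\lambda)=\int_Gf\varphi_\lambda\dd g$ and
$f^*(g)=\overline{f(g^{-1})}$. The transform of $f*f^*$ equals
$\abs{\widehat f}^2$ on $\fa^*$, and
\begin{equation}\label{eq:inversion}
 f(g)=c_X\int_{\fa^*}\widehat f(\mu)\overline{\varphi_\mu(g)}
 \abs{\mathbf c(\mu)}^{-2}\dd\mu.
\end{equation}
We use the Paley--Wiener theorem in the following form. If a $W$-invariant
function is the Euclidean Fourier transform of a smooth function supported in
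$\{\norm H\le R\}$, then it equals $\widehat f$ for some smooth bi-invariant $f$
supported in $\{\abs g\le R\}$.

Suppose that $X$ is irreducible, and drop the index $j$. The
Gindikin--Karpelevich formula gives
\[
 \abs{\mathbf c(\mu)}^{-2}\asymp\prod_{\alpha\in\Sigma^+}
 \ip\mu\alpha^2(1+\abs{\ip\mu\alpha})^{d_\alpha-2},
 \qquad\sum_{\alpha\in\Sigma^+}d_\alpha=q.
\]
Comparing factor by factor, we obtain for $R\ge R_0>0$
\begin{equation}\label{eq:density}
 \abs{\mathbf c(\mu)}^{-2}\ll_{R_0}R^rP(\nu,R)(1+R\norm{\mu-\nu})^{C}.
\end{equation}

\subsection{Decay at all real parameters}

\begin{proposition}\label{prop:decay}
Let $X$ be irreducible. There are $0<\theta\le1$ and $A>0$ such that
\[
 \abs{\varphi_\mu(g)}\ll\ee^{A\abs g}(1+\norm\mu\abs g)^{-\theta}
 \qquad(\mu\in\fa^*,\ g\in G).
\]
\end{proposition}

For bounded $g$ this is known with $\theta=1/2$, by Blomer--Pohl \cite{BP} and
Matz--Templier \cite{MT}; see also \cite{FM}. For uniformly regular $\mu$ it
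follows from \cite[Proposition 2.1]{Lutsko}. We need both variables
unrestricted, and we give a direct proof in Section \ref{s:decay}.

\subsection{Counting orbit points}

Let $\tilde x\in X$ lift $x$, and put $\iota_0=\min(1,\inj_Y(x))$. The balls of
radius $\iota_0$ about the points $\gamma\tilde x$ are disjoint. Comparing
volumes, we find $h_X>0$ such that
\begin{equation}\label{eq:packing}
 \#\{\gamma\in\Gamma:d(\tilde x,\gamma\tilde x)\le D\}
 \ll\iota_0^{-n}\ee^{h_XD}\qquad(D\ge0).
\end{equation}

\subsection{Bessel functions in a cusp}

For large $T$ put $\cK(u)=\ee^{\pi T/2}K_{\ii T}(u)$ and
$I(v)=\int_v^\infty\cK(u)^2\dd u/u$. Define
\[
 \omega(u)=\begin{cases}
 T^{1/2}(T^{1/3}+T-u)^{-1/2},&0\le u\le T,\\
 T^{1/3}\exp\bigl(-(u-T)/T^{1/3}\bigr),&u\ge T.
 \end{cases}
\]
This function is continuous, increases to its maximum $T^{1/3}$ at $u=T$, and
then decreases. For fixed $p\ge0$,
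\begin{equation}\label{eq:omega}
 \int_0^\infty\omega(u)u^{q-1}\dd u\ll T^q,\qquad
 \int_0^\infty\abs{\omega'(u)}u^p\dd u\ll_pT^{p+1/3}.
\end{equation}
Balogh's uniform expansion \cite{Balogh} gives
\begin{align}
 \cK(u)^2&\ll\omega(u)/T&&(0<u\le T),\label{eq:Kupper}\\
 \cK(u)&=\sqrt{2\pi}\,(T^2-u^2)^{-1/4}\bigl(\sin\Psi(u)+O(1/T)\bigr)
 &&(0<u\le T/2),\label{eq:Kosc}
\end{align}
where $u\Psi'(u)=-\sqrt{T^2-u^2}$.

\begin{lemma}\label{lem:bessel}
Fix $0<\delta_0\le1$. If $T$ is large, $y\ge T^{\delta_0}$ and $u>0$, then
\[
 \frac{\cK(u)^2}{I(u/y)}\ll_{\delta_0}\frac{\omega(u)}{\log T}.
\]
\end{lemma}

\begin{proof}
By Bessel's equation, $(u\cK')^2-(u^2-T^2)\cK^2$ has derivative $-2u\cK^2$. It
tends to zero at infinity, so it is positive. Since $\cK>0>\cK'$ for large $u$,
these signs persist on $u\ge T$, and there
\begin{equation}\label{eq:logder}
 \cK'(u)/\cK(u)\le-\sqrt{1-T^2/u^2}.
\end{equation}
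For $u\ge T+T^{1/3}$ the right side is at most $-\frac12T^{-1/3}$. Hence
\eqref{eq:Kupper} holds for all $u>0$.

Put $Z=T^{\delta_0/2}$, so that $y\ge Z^2$. If $u\le TZ$, then $u/y\le T/Z$, and
\eqref{eq:Kosc} gives
\[
 I(u/y)\ge\int_{T/Z}^{T/2}\cK(v)^2\frac{\dd v}v\gg\frac{\log Z}T.
\]
Here we used $\int_{T/Z}^{T/2}\cos(2\Psi(v))\dd v/v\ll1/T$, which follows by
integrating by parts. Together with \eqref{eq:Kupper} this proves the lemma for
$u\le TZ$.

If $u>TZ$, then \eqref{eq:logder} gives $\cK'/\cK\le-1/2$ on $[u/4,u]$. Thus
\[
 I(u/y)\ge\int_{u/4}^{u/2}\cK(v)^2\frac{\dd v}v\gg\ee^{u/2}\cK(u)^2,
\]
and $\ee^{-u/2}\ll\omega(u)/\log T$.
\end{proof}

\section{The spherical estimate without regularity}\label{s:decay}

Let $X$ be irreducible. Denote by $\mathcal V_D$ the space of real functions on
$K$ that are polynomials of degree at most $D$ in the entries of
$\operatorname{Ad}k$. It is finite-dimensional and stable under left-invariant
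vector fields. Therefore
\begin{equation}\label{eq:bernstein}
 \norm{Zp}_\infty\ll_{D,Z}\norm p_\infty\qquad(p\in\mathcal V_D,\ Z\in\mathfrak k).
\end{equation}

\subsection{Sublevel sets}

\begin{lemma}\label{lem:sublevel}
There is $\tau=\tau(D)>0$ such that $\{k\in K:\abs{p(k)}\le\epsilon\}$ has
measure $O_D(\epsilon^\tau)$ for all $\epsilon>0$ and all $p\in\mathcal V_D$
with $\norm p_\infty=1$.
\end{lemma}

\begin{proof}
Fix such a function $p_0$ and a point $k_0\in K$. As $K$ is connected and $p_0$
is analytic, there are local coordinates and an integer $m\ge0$ with
$\partial_1^mp_0(k_0)\ne0$. Then $\abs{\partial_1^mp}$ is bounded below on a
coordinate box about $k_0$, for all $p$ near $p_0$. If $m\ge1$, the one-variable
sublevel lemma of van der Corput bounds the measure in that box by
$O(\epsilon^{1/m})$. If $m=0$, the sublevel set misses the box for small
$\epsilon$. The set of pairs $(p_0,k_0)$ is compact, so finitely many such
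neighborhoods suffice.
\end{proof}

\subsection{Proof of Proposition \ref{prop:decay}}

We may assume that $g=\exp H$ and $M:=\norm\mu\norm H\ge1$.

For $1\le l\le r$, let $\mathfrak n_l$ be the nilradical of the standard maximal
parabolic subalgebra attached to the $l$th simple root. Give
$\bigwedge\mathfrak g$ a $K$-invariant norm, and let $v_l$ be a unit vector in
the top exterior power of $\mathfrak n_l$. It is fixed by $N$. Its weight
$\varpi_l$ is a nonzero multiple of the $l$th fundamental weight, so the
$\varpi_l$ form a basis of $\fa^*$. The functions
\[
 F_l(k)=\norm{\exp(H)kv_l}^2=\ee^{2\varpi_l(\mathcal A(\exp(H)k))}
\]
lie in a fixed space $\mathcal V_D$ and satisfy
$\ee^{-C\norm H}\le F_l\le\ee^{C\norm H}$. Write $\mu=\sum\mu_l\varpi_l$ and
$\rho=\sum\rho_l\varpi_l$. Then
\[
 \varphi_\mu(\exp H)=\int_Kb\,\ee^{\ii\Theta}\dd k,\qquad
 \Theta=\frac12\sum_l\mu_l\log F_l,\qquad b=\prod_lF_l^{-\rho_l/2}.
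\]
Put $F=\prod_lF_l$. By \eqref{eq:bernstein}, the functions $b$ and $F$ and their
first derivatives are $O(\ee^{C\norm H})$.

At representatives of the Weyl group, $\Theta$ takes the values $\mu(wH)$.
Since $W$ acts irreducibly on $\fa$,
\[
 \sum_{w\in W}\mu(wH)=0,\qquad\sum_{w\in W}\mu(wH)^2=\frac{\abs W}rM^2.
\]
So $\max\Theta-\min\Theta\gg M$, whether or not $\mu$ and $H$ are regular.
Because $K$ is compact and connected, some member $Z$ of a fixed basis of
$\mathfrak k$ has $\norm{Z\Theta}_\infty\gg M$. After one enlargement of $D$,
\[
 \Pi:=F\cdot Z\Theta=\frac12\sum_l\mu_l(ZF_l)\prod_{l'\ne l}F_{l'}\in\mathcal V_D,
 \qquad\norm\Pi_\infty\gg M\ee^{-C\norm H}.
\]

Put $p=\Pi/\norm\Pi_\infty$ and $\epsilon=M^{-1/3}$. Let $\chi$ be a smooth
function on $\R$ that vanishes on $[-1,1]$ and equals one outside $[-2,2]$. By
Lemma \ref{lem:sublevel},
\[
 \int_Kb\,(1-\chi(p/\epsilon))\,\ee^{\ii\Theta}\dd k\ll\ee^{C\norm H}\epsilon^\tau.
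\]
On the remaining part we integrate by parts and use \eqref{eq:bernstein}:
\[
 \int_Kb\,\chi(p/\epsilon)\,\ee^{\ii\Theta}\dd k
 =\frac{\ii}{\norm\Pi_\infty}\int_KZ\Bigl(\frac{bF\chi(p/\epsilon)}p\Bigr)
 \ee^{\ii\Theta}\dd k\ll\frac{\ee^{C\norm H}}{M\epsilon^2}.
\]
The proposition follows with $\theta=\min(\tau,1)/3$.\qed

\section{The automorphic kernel}\label{s:kernel}

\subsection{A peak at an arbitrary parameter}

\begin{proposition}\label{prop:peak}
Let $X$ be irreducible, $\lambda=\nu+\ii\eta\in\fa_\C^*$ and $R\ge R_0>0$. Put
$B=6\abs W$. There is $f\in C_c^\infty(K\backslash G/K)$ with
$\widehat f(\lambda)=1$ such that $\Phi=f*f^*$ is supported in
$\{\abs g\le BR\}$ and
\begin{equation}\label{eq:peak}
 \abs{\Phi(g)}\ll_{R_0}\ee^{-R\norm\eta}P(\nu,R)
 \min\bigl\{1,\ \ee^{A\abs g}(1+\norm\nu\abs g)^{-\theta}\bigr\}.
\end{equation}
Here $A$ and $\theta$ are the constants of Proposition \ref{prop:decay}.
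\end{proposition}

\begin{proof}
Fix a smooth $\chi\ge0$ of integral one, supported in the unit ball of $\fa$.
Choose $H_0\in\fa$ with $\norm{H_0}=2$ and $\eta(H_0)=-2\norm\eta$, and set
\[
 u(\mu)=\int_\fa\chi(H-H_0)\,\ee^{\ii R(\mu-\lambda)(H)}\dd H,
 \qquad h(\mu)=1-\prod_{w\in W}\bigl(1-u(w\mu)\bigr).
\]
The function $h$ is $W$-invariant, and $h(\lambda)=1$ because $u(\lambda)=1$.
It is a signed sum of nonempty products of the functions $u(w\mu)$. It is
therefore the Fourier transform of a smooth function supported in
$\{\norm H\le3\abs WR\}$. The Paley--Wiener theorem gives $f$ with
$\widehat f=h$, and $\Phi$ has the stated support.

For real $\mu$ the integrand defining $u$ is
$\chi(H-H_0)\ee^{R\eta(H)}\ee^{\ii R(\mu-\nu)(H)}$. On its support
$\eta(H)\le-\norm\eta$. Hence $\abs{u(\mu)}\le1$, and the derivatives of order
$m$ of $\chi(H-H_0)\ee^{R\eta(H)}$ are
\[
 \ll_m(1+R\norm\eta)^m\ee^{-R\norm\eta}\ll_m\ee^{-R\norm\eta/2}.
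\]
Integrating by parts, we get for real $\mu$ and every $m$
\[
 \abs{h(\mu)}^2\ll\sum_w\abs{u(w\mu)}^2
 \ll_m\ee^{-R\norm\eta}\sum_w(1+R\norm{w\mu-\nu})^{-m}.
\]
Now apply \eqref{eq:inversion} to $\Phi$. By $W$-invariance and
\eqref{eq:density}, for every $m$,
\[
 \abs{\Phi(g)}\ll_{m,R_0}\ee^{-R\norm\eta}P(\nu,R)\,
 R^r\int_{\fa^*}\frac{\abs{\varphi_\mu(g)}}{(1+R\norm{\mu-\nu})^m}\dd\mu.
\]
The first bound in \eqref{eq:peak} follows from $\abs{\varphi_\mu}\le1$. The
second follows from Proposition \ref{prop:decay}, since for $\abs g\le BR$
\[
 (1+\norm\mu\abs g)^{-\theta}
 \le(1+\norm\nu\abs g)^{-\theta}(1+BR\norm{\mu-\nu})^\theta.\qedhere
\]
\end{proof}

\subsection{Positivity on the quotient}

We return to general $X$. The following inequality is standard.

\begin{lemma}\label{lem:pretrace}
Let $f\in C_c^\infty(K\backslash G/K)$ and $\Phi=f*f^*$. If $\phi$ has parameter
$\lambda$, $\widehat f(\lambda)=1$ and $x=\Gamma gK$, then
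\[
 \abs{\phi(x)}^2\le\sum_{\gamma\in\Gamma}\Phi(g^{-1}\gamma g).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mean},
\[
 \phi(g)=\int_Gf(g^{-1}h)\phi(h)\dd h
 =\int_{\Gamma\backslash G}\phi(h)\sum_\gamma f(g^{-1}\gamma h)\dd h.
\]
Apply Cauchy--Schwarz. By unfolding, the squared $L^2$ norm of the inner sum is
\[
 \sum_\gamma\int_Gf(g^{-1}\gamma h)\overline{f(g^{-1}h)}\dd h
 =\sum_\gamma\Phi(g^{-1}\gamma g).\qedhere
\]
\end{proof}

\section{Proof of the upper bounds}\label{s:proofs}

\subsection{Arbitrary quotients}

We prove Theorem \ref{thm:main}. Choose $A$, $B$ and $\theta$ that work for all
the factors of $X$. Fix $\kappa>0$ with
\begin{equation}\label{eq:kappa}
 \kappa B\sqrt s\le1,\qquad\kappa B(A+h_X\sqrt s)\le\theta/2.
\end{equation}
Apply Proposition \ref{prop:peak} on $X_j$ with $R=\kappa L_j$ and
$R_0=\kappa\log2$. Let $f$ be the tensor product of the resulting functions, so
that $\widehat f(\lambda)=1$. Put
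\[
 \mathcal M=\prod_j\ee^{-\kappa L_j\norm{\eta_j}}P_j(\nu_j,L_j).
\]
Since $P_j(\nu_j,\kappa L_j)\ll P_j(\nu_j,L_j)$, the identity term in Lemma
\ref{lem:pretrace} is $O(\mathcal M)$.

Let $\gamma\ne e$ give a nonzero term, and let $D_j$ be the distance by which it
moves the $j$th component of $\tilde x=gK$. Choose $i$ with $D_i$ maximal. Then
\[
 2\iota\le d(\tilde x,\gamma\tilde x)\le\sqrt s\,D_i\le\sqrt s\,\kappa BL_i\le L_i.
\]
In particular $L_i>\iota$, so $L_i=\log T_i$. By \eqref{eq:packing}, the number
of such $\gamma$ with a given $i$ is $O(\iota_0^{-n}T_i^{\kappa Bh_X\sqrt s})$.
Also $1+\norm{\nu_i}D_i\gg\iota_0T_i$. Use the second bound in \eqref{eq:peak}
on $X_i$ and the first bound on the other factors. This gives
\[
 \abs{\Phi(g^{-1}\gamma g)}\ll\mathcal M\,T_i^{\kappa BA}(\iota_0T_i)^{-\theta}.
\]
Summing and using \eqref{eq:kappa}, we obtain
\[
 \abs{\phi(x)}^2\ll\mathcal M\Bigl(1+\iota_0^{-n-1}\sum_iT_i^{-\theta/2}\Bigr).
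\]
This is \eqref{eq:main} with $\delta=\min(\kappa,\theta/2)$.

To deduce \eqref{eq:crude}, put $q_j=\dim X_j-r_j\ge1$. On $t\ge2$ the function
$t^{q_j-1/2}(\log t)^{-r_j}$ is comparable to an increasing function. Hence
\[
 P_j(\nu_j,L_j)\ll\frac{T_j^{q_j}}{(\log T_j)^{r_j}}
 \ll\Bigl(\frac{T_j}T\Bigr)^{1/2}\frac{T^{q_j}}{(\log T)^{r_j}}.
\]
Multiply over $j$, and note that $T_*^{-\delta}(T_*/T)^{1/2}\le T^{-\delta}$
because $\delta\le1/2$.\qed

\subsection{Real hyperbolic cusps}

We prove Theorem \ref{thm:cusp}, allowing constants to depend on $Y$. Put
$\delta_0=\delta/(n+1)$. At height $y$ we have $\inj_Y\gg1/y$, so
\eqref{eq:crude} proves \eqref{eq:cusp} for $y\le T^{\delta_0}$.

Let $y\ge T^{\delta_0}$. The cusp is finitely covered by
$(\Lambda\backslash\R^q)\times[1,\infty)$ for a lattice $\Lambda$. The constant
term of $\phi$ is a combination of $y^{q/2\pm\ii T}$, so it vanishes because
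$\phi\in L^2$. Thus
\[
 \phi(z,y)=y^{q/2}\sum_{0\ne m\in\Lambda^*}a_m\cK(2\pi\abs my)\ee^{2\pi\ii\ip mz},
 \qquad\sum_{m\ne0}\abs{a_m}^2I(2\pi\abs m)\ll1,
\]
where the second relation follows from Parseval's identity. Cauchy--Schwarz and
Lemma \ref{lem:bessel} give
\begin{equation}\label{eq:cuspsum}
 \abs{\phi(z,y)}^2\ll\frac{y^q}{\log T}\sum_{m\ne0}\omega(2\pi\abs my)
 =-\frac{y^q}{\log T}\int_0^\infty\omega'(u)\,
 \mathcal N\Bigl(\frac u{2\pi y}\Bigr)\dd u,
\end{equation}
where $\mathcal N(U)=\#\{m\in\Lambda^*:0<\abs m\le U\}$.

For every lattice,
\[
 \mathcal N(U)=c_\Lambda U^q+O_\Lambda(U^\sigma)\qquad(U>0).
\]
For $U\ge1$ this is trivial if $q=1$, Landau's theorem \cite{Landau} if
$2\le q\le4$, and G\"otze's theorem \cite{Gotze} if $q\ge5$. For $U<1$ it follows
from $\mathcal N(U)\ll U^q$, which holds for all $U>0$.

Insert the asymptotic in \eqref{eq:cuspsum}, integrate the main term by parts,
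and apply \eqref{eq:omega}. The result is
\[
 \abs{\phi(z,y)}^2\log T\ll T^q+T^{\sigma+1/3}y^{q-\sigma}.
\]
Inserting $\mathcal N(U)\ll U^q$ instead gives the bound $T^{q+1/3}$ for all
$y\ge T^{\delta_0}$. These two estimates prove \eqref{eq:cusp}. The second term
there is at most $T^q$ when $y\le T^\beta$ with $\beta=1-1/(3(q-\sigma))$, which
gives the listed values.\qed

\section{Why the logarithm cannot be improved}\label{s:sharp}

We prove Theorem \ref{thm:sharp}. In this section all functions are real,
implied constants are absolute, and $\mu$ denotes a Laplace eigenvalue. The
surfaces we use are the extremal surfaces studied by Bavard \cite{Bavard}. The
degeneration of a cone point to a cusp is classical; see \cite{GJ} and the
references there. The truncation is that of Lax--Phillips \cite{LP} and Colin de
Verdi\`ere \cite{CdV}.

\subsection{The surfaces}

Let $g\ge2$ and $N=12g-6$. Cutting the standard $4g$-gon along diagonals
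triangulates the closed surface of genus $g$ with one vertex $o$ and $N/3$
triangles. Make each triangle hyperbolic and equilateral, with angles $2\pi/N$.
The angles at $o$ add up to $2\pi$, so we obtain a smooth hyperbolic surface
$S_g$.

Barycentric subdivision cuts $S_g$ into $2N$ copies of the triangle $\Delta_N$
with angles $\pi/N$, $\pi/2$, $\pi/3$. Adjacent copies are mirror images. A
Neumann eigenfunction of $\Delta_N$, copied onto every tile, is a weak and hence
smooth eigenfunction of $S_g$.

\begin{lemma}\label{lem:systole}
We have $\inj_{S_g}\ge2/5$ everywhere, and $\inj_{S_g}(o)\asymp\log g$.
\end{lemma}

\begin{proof}
Let $\varrho_0$ be the leg of $\Delta_N$ that ends at $o$, and let $\ell$ be the
other leg. Then
\[
 \cosh\varrho_0=\frac1{2\sin(\pi/N)},\qquad\cosh\ell=\frac{2\cos(\pi/N)}{\sqrt3},
\]
so $\ell>1/2$. The disc of radius $\varrho_0$ about $o$ is embedded, and $S_g$
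has area $O(g)$. This gives the second claim.

In the universal cover, the centers of the equilateral triangles are the
vertices of a tiling by regular $N$-gons of side $2\ell$. They are
$2\ell$-separated, since the inscribed discs of the triangles have radius
$\ell$. Let $\gamma\ne e$ be a deck transformation with translation length $D$.
Its axis meets an edge of this tiling, so it passes within $\ell$ of a center
$p$. Therefore
\[
 \sinh\ell\le\sinh\tfrac12d(p,\gamma p)\le\cosh\ell\,\sinh\tfrac12D.
\]
It follows that $\sinh\frac12D\ge\tanh\frac12>\sinh\frac25$.
\end{proof}

Write $\varphi_t(\varrho)$ for the spherical function of $\mathbb H^2$ with
eigenvalue $1/4+t^2$, where $t\ge1$. The function
$U=\varphi_t\sqrt{\sinh\varrho}$ satisfies $U''+VU=0$ with
$V=t^2+1/(4\sinh^2\varrho)$. By Sturm's comparison theorem, its zeros are at
most $\pi/t$ apart. Since $V$ decreases, $U^2+U'^2/V$ increases, and its limit
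is $2\abs{\mathbf c(t)}^2=2/(\pi t\tanh\pi t)$. Hence
\begin{equation}\label{eq:radial}
 \varphi_t(\varrho)^2\sinh\varrho\ll1/t\qquad(\varrho>0).
\end{equation}

\subsection{Comparison with the modular triangle}

Put $\epsilon=2\pi/N$. Let $(\varrho,\vartheta)$ be polar coordinates at $o$,
with the leg $\varrho_0$ along $\vartheta=0$. Define $x,y$ by
$\vartheta=\epsilon x$ and $\sinh\varrho=1/\sinh(\epsilon y)$. The metric becomes
\[
 \Omega_\epsilon(y)(\mathrm dx^2+\mathrm dy^2),\qquad
 \Omega_\epsilon(y)=\frac{\epsilon^2}{\sinh^2(\epsilon y)}.
\]
The side opposite $o$ is $\tanh\varrho\cos\vartheta=\tanh\varrho_0$. So
$\Delta_N$ becomes $D_\epsilon=\{0<x<\frac12,\ y>b_\epsilon(x)\}$, where
\[
 \sinh^2(\epsilon b_\epsilon(x))
 =\frac{4\sin^2(\epsilon/2)-\sin^2(\epsilon x)}{1-4\sin^2(\epsilon/2)}.
\]
Set $b_0(x)=\sqrt{1-x^2}$ and $\Omega_0(y)=y^{-2}$, so that $D_0$ is half of the
modular fundamental domain. We have
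\begin{equation}\label{eq:close}
 \norm{b_\epsilon-b_0}_{C^1[0,1/2]}\ll\epsilon^2,\qquad
 0\le\Omega_0-\Omega_\epsilon\le\epsilon^2/3.
\end{equation}

Fix a smooth function $\chi(y)$ equal to one for $y\le5/4$ and to zero for
$y\ge3/2$. Let $\epsilon'=2\pi/(N+12)$. The map
\[
 (x,y)\longmapsto\Bigl(x,\ \frac\epsilon{\epsilon'}y
 +\chi(y)\Bigl(b_{\epsilon'}(x)-\frac\epsilon{\epsilon'}b_\epsilon(x)\Bigr)\Bigr)
\]
takes $D_\epsilon$ onto $D_{\epsilon'}$. Its differential is $I+O(1/N)$, and it
pulls $\Omega_{\epsilon'}$ back to $(1+O(1/N))\Omega_\epsilon$. By the min--max
principle, the Neumann eigenvalues $\mu_k(N)$ of $\Delta_N$ satisfy
\begin{equation}\label{eq:slow}
 \mu_k(N+12)=(1+O(1/N))\,\mu_k(N)
\end{equation}
uniformly in $k$.

Next we truncate at a height $a\in[2,3]$, to be chosen below. For a function $v$
on $D_\epsilon$, where now $\epsilon\ge0$, write
$v_0(y)=2\int_0^{1/2}v(x,y)\dd x$. Let $v^\flat$ equal $v$ for $y<a$ and
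$v-v_0$ for $y>a$. Define quadratic forms
\[
 Q_\epsilon(v)=\int_{D_\epsilon\setminus\{y=a\}}\abs{\nabla v^\flat}^2\dd x\dd y,
 \qquad
 M_\epsilon(v)=\int_{D_\epsilon}(v^\flat)^2\,\Omega_\epsilon\dd x\dd y,
\]
with the Euclidean gradient. Let $\cH$ be the space of truncations $v^\flat$ of
functions $v$ that are locally $H^1$ up to the boundary and have
$Q_\epsilon(v)<\infty$. Let $\cH_0\subset\cH$ be defined by $v_0(a)=0$. Its
elements are the $H^1$ functions whose mean $v_0$ vanishes for $y\ge a$.

We identify $D_0$ with $D_\epsilon$ by
$(x,y)\mapsto(x,y+\chi(y)(b_\epsilon(x)-b_0(x)))$. This map differs from the
identity by $O(\epsilon^2)$ in $C^1$, and it is the identity for $y\ge3/2$. All
the forms then live on one space $\cH$, which we norm by
$\norm v^2=Q_0(v)+M_0(v)$. For $y>a$, Poincar\'e's inequality gives
$\int(v^\flat)^2\dd x\ll\int(\partial_xv^\flat)^2\dd x$. Combining this with
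\eqref{eq:close}, we obtain for the associated bilinear forms
\begin{equation}\label{eq:forms}
 \abs{(Q_\epsilon-Q_0)(v,v')}+\abs{(M_\epsilon-M_0)(v,v')}
 \ll\epsilon^2\norm v\norm{v'}\qquad(v,v'\in\cH).
\end{equation}

\subsection{A gap in the truncated spectrum}

We recall three facts about $\mathrm{SL}_2(\mathbb Z)$. Put
$\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, and let $\psi(t)$ be a continuous branch
of $\arg\xi(1+2\ii t)$. Let $E_t=\ee^{\ii\psi(t)}E(\cdot,\frac12+\ii t)$ be the
rotated Eisenstein series. It is real and satisfies Neumann conditions on $D_0$.

First, for $t\ge2$ its constant term is
\[
 E_{t,0}(y)=2\sqrt y\cos(t\log y+\psi(t)),\qquad\text{and}\quad\psi'(t)\ll\log t.
\]
The last bound follows from Stirling's formula and
$\zeta'/\zeta(1+2\ii t)\ll\log t$ \cite[\S3.11]{Titchmarsh}.

Second, the Maass--Selberg relation \cite[Chapter 6]{Iwaniec} gives
$M_0(E_t)=\log a+\psi'(t)+O(1/t)$. Green's formula gives
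$Q_0(E_t)=(\frac14+t^2)M_0(E_t)+\frac12E_{t,0}(a)E_{t,0}'(a)$. Hence
\begin{equation}\label{eq:MS}
 M_0(E_t)\ll\log t,\qquad\norm{E_t^\flat}^2\ll t^2\log t.
\end{equation}

Third, the form $Q_0$ on $\cH_0$ has discrete spectrum relative to $M_0$. If
$1/4+t^2$ with $t>0$ belongs to this spectrum, then either $t$ is the parameter
of a Maass cusp form or $E_{t,0}(a)=0$ \cite{LP,CdV}. There are $O(T^2)$ cusp
form parameters below $T+1$.

Now choose $a\in[2,3]$ with $\cos(T\log a+\psi(T))=1$. For a small absolute
constant $c>0$,
\begin{equation}\label{eq:Ebig}
 E_{t,0}(a)\ge1\qquad(T\le t\le T+c/\log T).
\end{equation}
These values of $t$ correspond to an interval of eigenvalues $1/4+t^2$ of length
$\gg T/\log T$. It contains only $O(T^2)$ points of the spectrum on $\cH_0$. It
therefore has a subinterval $[\mu_*-2T^{-2},\mu_*+2T^{-2}]$ containing none. Put
\[
 J=[\mu_*-T^{-2},\mu_*+T^{-2}].
\]

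Let $\mathcal B_\epsilon(\mu)$ be the bounded self-adjoint operator on
$(\cH_0,\norm\cdot)$ that represents $Q_\epsilon-\mu M_\epsilon$. The operator
$\mathcal B_0(\mu)$ is diagonal, with eigenvalues $(\mu'-\mu)/(1+\mu')$, where
$\mu'$ runs through the spectrum on $\cH_0$. If $g\ge g_0$, then
$\epsilon\ll T^{-5}$. By \eqref{eq:forms}, for $\mu\in J$ and $g\ge g_0$,
\begin{equation}\label{eq:inverse}
 \norm{\mathcal B_0(\mu)^{-1}}\ll T^4,\qquad
 \norm{\mathcal B_\epsilon(\mu)-\mathcal B_0(\mu)}\ll\epsilon^2T^2\ll T^{-8}.
\end{equation}

\begin{lemma}\label{lem:exists}
For some $g\in[g_0,2g_0]$, the triangle $\Delta_N$ has a Neumann eigenvalue in
$J$.
\end{lemma}

\begin{proof}
Let $\varrho_a$ be the radius corresponding to $y=a$, so that
$\sinh\varrho_a=1/\sinh(\epsilon a)$. The condition $v_0(a)=0$ defines a
subspace of $H^1(\Delta_N)$ of codimension one. This subspace is the direct sum
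of $\cH_0$ and the space of radial functions that vanish for
$\varrho\ge\varrho_a$. The sum is orthogonal for both the Dirichlet form and the
$L^2$ norm. By min--max, the number $n_N$ of Neumann eigenvalues below $\mu_*$
satisfies
\[
 0\le n_N-n_N^{\mathrm{tr}}-n_N^{\mathrm{rad}}\le1,
\]
where the last two numbers count the eigenvalues below $\mu_*$ in the two
summands.

The number $n_N^{\mathrm{tr}}$ is the negative index of
$\mathcal B_\epsilon(\mu_*)$. By \eqref{eq:inverse} it equals that of
$\mathcal B_0(\mu_*)$, so it does not depend on $g\ge g_0$. By Sturm's
oscillation theorem, $n_N^{\mathrm{rad}}$ is the number of zeros of
$\varphi_{t_*}$ in $(0,\varrho_a)$, where $\mu_*=1/4+t_*^2$. As $g$ goes from
$g_0$ to $2g_0$, the radius $\varrho_a$ increases by $\log2+o(1)$. Hence
$n_N^{\mathrm{rad}}$ increases by $\gg T$.

So $n_N$ is not constant in this range. For some $k$ and some $N$ in the range,
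$\mu_*$ lies between $\mu_k(N)$ and $\mu_k(N+12)$. By \eqref{eq:slow},
$\abs{\mu_k(N)-\mu_*}\ll T^2/N\ll T^{-3}$, and thus $\mu_k(N)\in J$.
\end{proof}

\subsection{The large eigenfunction}

Take $g$ from Lemma \ref{lem:exists}. Let $u$ be a Neumann eigenfunction of
$\Delta_N$ with eigenvalue $\mu=1/4+t^2\in J$. Testing the eigenvalue equations
against $v'\in\cH_0$ gives
\[
 (Q_\epsilon-\mu M_\epsilon)(u,v')=0,\qquad(Q_0-\mu M_0)(E_t,v')=0.
\]
Put $c_u=u_0(a)/E_{t,0}(a)$, so that $\abs{c_u}\le\abs{u_0(a)}$ by
\eqref{eq:Ebig}. Then $v=u^\flat-c_uE_t^\flat$ belongs to $\cH_0$. By
\eqref{eq:forms}, for every $v'\in\cH_0$,
\[
 (Q_0-\mu M_0)(v,v')=(Q_0-\mu M_0)(u,v')\ll T^{-8}\norm{u^\flat}\norm{v'}.
\]
Now \eqref{eq:inverse} gives $\norm v\ll T^{-4}\norm{u^\flat}$. With
\eqref{eq:MS} it follows that
\[
 \norm{u^\flat}\le2\abs{c_u}\norm{E_t^\flat}\ll\abs{c_u}T^2,\qquad
 \norm v\ll\abs{c_u}T^{-2}.
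\]
Using \eqref{eq:forms} and \eqref{eq:MS} once more, we get
\begin{equation}\label{eq:inner}
 M_\epsilon(u)\ll c_u^2M_0(E_t)+\norm v^2+\epsilon^2\norm{u^\flat}^2
 \ll u_0(a)^2\log T.
\end{equation}

Extend $u$ by reflection to an eigenfunction $\phi$ on $S_g$. For $y\ge a$, the
mean $u_0(y)$ is the average of $\phi$ over the circle of radius $\varrho$ about
$o$. By \eqref{eq:mean} it equals $\phi(o)\varphi_t(\varrho)$. Therefore
\[
 \norm\phi_2^2=2NM_\epsilon(u)
 +2\pi\phi(o)^2\int_0^{\varrho_a}\varphi_t(\varrho)^2\sinh\varrho\dd\varrho.
\]
Since $\sinh\varrho_a\asymp N$, the bound \eqref{eq:radial} gives
$u_0(a)^2\ll\phi(o)^2/(NT)$. It also bounds the last integral by
$O(T^{-1}\log N)$. Together with \eqref{eq:inner}, this yields
\[
 \norm\phi_2^2\ll\phi(o)^2\,\frac{\log T+\log N}T\ll\phi(o)^2\,\frac{\log g}T.
\]
Normalizing $\phi$ and recalling Lemma \ref{lem:systole}, we obtain Theorem
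\ref{thm:sharp}.\qed

\end{document}
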